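\documentclass[12pt]{article}
\usepackage{amsmath,mathrsfs,amssymb,amsthm,times}

\def\dd#1{{\,\rm d}#1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tail}{\overline{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{Renewal theory and a criterion for asymptotic normality of
random ordered factorizations of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a subsampling argument and renewal theory, we determine exactly
which sets of admissible factors make the number of factors in a
random ordered factorization asymptotically normal. We also find
necessary and sufficient conditions for the law of large numbers and,
in the finite variance case, for the convergence of each moment.
Finally, we bound the rate of convergence and show that the
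Berry--Esseen bound fails when the admissible factors are $2$ and $3$.
\end{abstract}

\section{Introduction}

Fix a set $\sP\subseteq\{2,3,\dots\}$ with at least two elements. For
real $N\ge1$, let $A(N)$ count the finite sequences of elements of
$\sP$ whose product is at most $N$, the empty sequence included.
Choose one of them uniformly at random, and write $Y_N$ for its length
and $L_N$ for its largest entry (or $1$ if it is empty). We call $Y_N$
\emph{asymptotically normal} if
\begin{equation}\label{clt}
    \frac{Y_N-b_N}{s_N}\stackrel{d}{\to}\mathscr{N}(0,1)
    \qquad(N\to\infty)
\end{equation}
for some constants $b_N$ and $s_N>0$. In this paper we find all sets
$\sP$ with this property.

Let $\cP(s):=\sum_{p\in\sP}p^{-s}$, with abscissa of convergence
$\kappa$, and put
\[
    \rho:=\inf\{s>0\,:\,\cP(s)\le1\}.
\]
Then $0<\rho<2$ and, by monotone convergence, $\cP(\rho)\le1$. Define
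\[
    M_j(x):=\sum_{p\in\sP,\ \log p\le x}p^{-\rho}(\log p)^j,
    \qquad
    \tail(x):=\sum_{p\in\sP,\ \log p>x}p^{-\rho},
\]
and $M_j:=M_j(\infty)$. Whenever the sums involved are finite, set
$\mu:=1/M_1$ and $\sigma^2:=\mu^3M_2-\mu$.

Our main result is the following criterion.

\begin{thm}\label{T:main}
The number of factors $Y_N$ is asymptotically normal if and only if
\[
    \cP(\rho)=1\quad\text{and}\quad
    M_2(x)\text{ is slowly varying as }x\to\infty.
\]
In that case $M_1<\infty$, and \eqref{clt} holds with $b_N=\mu\log N$.
One may take $s_N=\sigma\sqrt{\log N}$ if $M_2<\infty$, and any
$s_N\to\infty$ with $s_N^2\sim\mu^3M_2(s_N)\log N$ otherwise.
\end{thm}

Hwang and Janson \cite{HJ} proved \eqref{clt}, with convergence of all
moments, under the hypothesis $\cP(\kappa)>1$. This hypothesis is
equivalent to $\rho>\kappa$, and it implies that $\cP(\rho)=1$ and that
every $M_j$ is finite. Theorem~\ref{T:main} removes it and assumes
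nothing in its place. Examples in Section~3 show that both normal and
non-normal behaviour occur when $\rho=\kappa$. A set with one element
is excluded only because $Y_N$ is then uniform on an interval of
integers, and so is never asymptotically normal.

As its authors point out, the method of \cite{HJ} gives no rate of
convergence. Our second theorem provides one, and shows that the
expected rate $(\log N)^{-1/2}$ is false in general. Let $\Phi$ and
$\varphi$ be the standard normal distribution function and density,
and put
\[
    Z_N:=\frac{Y_N-\mu\log N}{\sigma\sqrt{\log N}},\qquad
    \Delta_N:=\sup_x|\PP(Z_N\le x)-\Phi(x)|.
\]
Call $\sP$ \emph{periodic} if it consists of powers of a single
integer. For aperiodic $\sP$ with $\cP(\rho)=1$, define
\[
    \beta:=\limsup_{\omega\to\infty}
    \frac{-\log\bigl(1-\Re\,\cP(\rho+i\omega)\bigr)}{\log\omega}\ge0.
\]

\begin{thm}\label{T:rate}
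Assume that $\cP(\rho)=1$ and $M_3<\infty$, as is the case when
$\cP(\kappa)>1$.
\begin{itemize}
\item[(a)] If $\sP$ is periodic, or aperiodic with $\beta<2$, then
$\Delta_N\asymp(\log N)^{-1/2}$. Every set that contains all primes
has $\beta=0$.
\item[(b)] If $\sP$ is aperiodic, then $\beta<\infty$, and
$\Delta_N=O((\log N)^{-1/\gamma})$ for every $\gamma>\max\{2,\beta\}$.
\item[(c)] If $\sP$ is aperiodic and contained in a geometric
progression, for example if $\sP=\{2,3\}$, then $\beta\ge2$ and
\[
    \limsup_{N\to\infty}\frac{\log\Delta_N}{\log\log N}=-\frac1\beta,
    \qquad
    \limsup_{N\to\infty}\Delta_N\sqrt{\log N}=\infty.
\]
The last relation also holds for every other centring and scaling of
$Y_N$.
\end{itemize}
\end{thm}

The study of $A(N)$ goes back to Kalm\'ar \cite{Kalmar}, and to Hille
\cite{Hille} and Erd\H os \cite{Erdos} for restricted sets of factors.
For $\sP=\{2,3,\dots\}$, asymptotic normality and much finer local
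estimates are due to Hwang \cite{Hwang}; see also Lau \cite{Lau}. We
claim nothing new for that set. The additive analogue of our model
belongs to the theory of Gibbs partitions. There Stufler
\cite{Stufler} and Baeriswyl and Stufler \cite{BS} obtain limit laws
for the number of components in critical regimes, assuming regularly
varying weights. The change of measure that produces a random walk is
standard in that theory, and the sufficiency half of
Theorem~\ref{T:main} is in the same spirit. For sums of independent
variables, Bobkov \cite{Bobkov} relates Diophantine approximation to
the error terms beyond the Berry--Esseen bound. In
Theorem~\ref{T:rate} it affects that bound itself.

The hard half of Theorem~\ref{T:main} is necessity, since for an
arbitrary set we have no asymptotic formula for $A(N)$ and no
regularity of $b_N$. We derive it from a criterion for the law of
large numbers. When $\cP(\rho)=1$, let $\xi,\xi_1,\xi_2,\dots$ be
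independent variables with $\PP(\xi=\log p)=p^{-\rho}$ for $p\in\sP$,
and put $S_m:=\xi_1+\dots+\xi_m$.

\begin{prop}\label{P:lln}
The following are equivalent.
\begin{itemize}
\item[(i)] $Y_N/b_N\to1$ in probability for some constants
$b_N\to\infty$.
\item[(ii)] $\log L_N/\log N\to0$ in probability.
\item[(iii)] $\cP(\rho)=1$ and $M_1(x)$ is slowly varying.
\end{itemize}
If they hold, then $b_N\sim\log N/M_1(\log N)$ and
\begin{equation}\label{transfer}
    \sup_{m\ge0}\bigl|\PP(Y_N\ge m)-\PP(S_m\le\log N)\bigr|\to0.
\end{equation}
\end{prop}

The new ideas are in the implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii). For the first, we keep only a
small proportion of the factors. If a giant factor survives, we obtain
a factorization of comparable logarithmic size with far fewer factors,
and repeating this contradicts (i). For the second, we show that
without giant factors the roots of the truncated equations $\cP(s)=1$
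converge quickly, which forces (iii). The proof of \eqref{transfer}
then uses Uchiyama's renewal theorem \cite{Uchiyama}.

The moment assertions of \cite{HJ} also have a sharp form.

\begin{prop}\label{P:mom}
Assume that $\cP(\rho)=1$ and $M_2<\infty$. Then $\EE Z_N\to0$ and
$\EE Z_N^2\to1$. For real $k>2$, we have
$\EE|Z_N|^k\to\EE|\mathscr{N}(0,1)|^k$ if and only if
$\tail(x)=o(x^{-1-k/2})$.
\end{prop}

\section{Subsampling, renewal theory, and proofs}

We write $t=\log N$ and $B(t):=A(e^t)$, with $B(t)=0$ for $t<0$. Let
$\PP_t$ and $\EE_t$ refer to the uniform law on the $B(t)$ sequences.
The length of the random sequence is $Y$, and the logarithms of its
entries are $x_1,\dots,x_Y$. Positive constants $c,C$ may depend on
$\sP$ and on fixed parameters, and may change from line to line.

\paragraph{Three elementary properties.}
The following facts hold for every $\sP$.
\begin{itemize}
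\item[(M)] Given $Y\ge k$ and $x_1,\dots,x_k$, the rest of the sequence
has law $\PP_T$, where $T=t-x_1-\dots-x_k$.
\item[(E)] Given $Y$, the variables $x_1,\dots,x_Y$ are exchangeable.
\item[(S)] $\EE_t(t-x_1-\dots-x_Y)=O(1)$.
\end{itemize}
The first two are immediate from uniformity. For (S), let $e^w$ be the
second smallest element of $\sP$. Prefixing either of the two smallest
elements shows that $B(t)\ge2B(t-w)$. Hence
$\PP_t(t-\sum x_i\ge jw)=B(t-jw)/B(t)\le2^{-j}$.

\paragraph{Subsampling: proof of (i)$\Rightarrow$(ii).}
Let $b(t)$ be the larger of $1$ and a median of $Y$. By (i),
$b(t)\to\infty$ and $Y/b(t)\to1$ in probability. Since $Y\le t/\log2$,
we have $1\le b(t)\le2t$ for $t\ge1$. Put
\[
    r(t):=t^{-2}\,\EE_t\sum_{i\le Y}x_i^2\in[0,1],\qquad r(0):=0.
\]
As $\EE_t(\max_i x_i/t)^2\le r(t)$, it suffices to prove that
$r(t)\to0$.

Fix $0<\eps<1/20$, and let $k:=\lfloor(1-\eps)b(t)\rfloor$ and
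$G:=\{Y\ge k\}$. On $G$, let $T$ be as in (M), and put
$\theta:=(Y-k)/Y$. Then $\PP_t(G)\to1$ and $\theta\to\eps$ in
probability. By (M) and then (E),
\begin{equation}\label{sub1}
    \EE_t[T^2r(T);G]=\EE_t\Bigl[\sum_{i>k}x_i^2;G\Bigr]
    =\EE_t\Bigl[\theta\sum_i x_i^2;G\Bigr]
    =(\eps r(t)+o(1))t^2.
\end{equation}
Two given entries both fall in a uniformly chosen set of $Y-k$ places
with probability at most $\theta^2$. Thus (S) and (E) give
\begin{equation}\label{sub2}
    \EE_t[T^2;G]
    =\EE_t\Bigl[\Bigl(\sum_{i>k}x_i\Bigr)^2;G\Bigr]+O(t)
    \le(\eps r(t)+\eps^2+o(1))t^2.
\end{equation}
Let $H:=G\cap\{T>2\eps t,\ r(T)>1/2\}$. On $G$ we have
\[
    (T/t)^2r(T)\le4\eps^2+\tfrac12(T/t)^2+\mathbf{1}_H.
\]
Taking expectations and using \eqref{sub1} and \eqref{sub2}, we get
\[
    \PP_t(H)\ge\tfrac12\eps\,(r(t)-9\eps)-o(1).
\]
On $H$ the number $T$ is large. By (M) and (i), the ratio $(Y-k)/b(T)$
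is therefore close to $1$ on $H$, outside an event of probability
$o(1)$. Also $(Y-k)/b(t)\to\eps$ in probability. Consequently there is
$t_0\ge1$ with the following property: whenever $t\ge t_0$ and
$r(t)\ge10\eps$, some $t'$ satisfies
\begin{equation}\label{step}
    2\eps t<t'\le t,\qquad r(t')>\tfrac12>10\eps,\qquad
    b(t')\le\tfrac43\eps\,b(t).
\end{equation}
In particular, $t'/b(t')\ge\frac32\,t/b(t)$.

Start from any $t_1\ge t_0$ with $r(t_1)\ge10\eps$, and iterate
\eqref{step}. Since $b\ge1$, after finitely many steps, say $J$, we
reach a point $t_*<t_0$. Then
\[
    t_0>\frac{t_*}{b(t_*)}\ge\Bigl(\frac32\Bigr)^J\frac{t_1}{b(t_1)}
    \ge\frac12\Bigl(\frac32\Bigr)^J,
    \qquad (2\eps)^Jt_1\le t_*<t_0.
\]
The first chain bounds $J$, and the second then bounds $t_1$. Hence
$\limsup r(t)\le10\eps$, and (ii) follows.

\paragraph{Truncated roots: proof of (ii)$\Rightarrow$(iii).}
For large $y$, let $\sP_y:=\{p\in\sP:\log p\le y\}$, and let
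$\rho_y>0$ solve $\sum_{p\in\sP_y}p^{-\rho_y}=1$. By the definition of
$\rho$, we have $\rho_y\uparrow\rho$. We first show that
\begin{equation}\label{roots}
    \rho_y-\rho_{y/2}=o(1/y).
\end{equation}

Let $B_y(t)$ count the sequences in $B(t)$ with all $x_i\le y$, and let
$B_y^*(t)$ count those among them with some $x_i>y/2$. By (ii), there
is $\eta=\eta(y)\to0$ such that $\PP_t(\max x_i>y/2)\le\eta$ for
$0\le t\le4y$. (This probability is zero for $t\le y/2$.) For large $y$
it follows that
\begin{equation}\label{Bstar}
    B_y^*(t)\le2\eta B_y(t)\qquad(0\le t\le4y).
\end{equation}
Let $(\tilde S_m)$ be the random walk whose step is $\log p$ with
probability $p^{-\rho_y}$, for $p\in\sP_y$. Let $\lambda$ be its mean
step. Call a step \emph{long} if it exceeds $y/2$, and let $q$ be the
probability of a long step. Put
\[
    \tau_z:=\min\{m:\tilde S_m>z\}=\#\{m\ge0:\tilde S_m\le z\}.
\]
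Wald's identity gives $z\le\lambda\EE\tau_z\le z+y$.

Multiply \eqref{Bstar} by $\rho_ye^{-\rho_yt}$ and integrate over
$[0,4y]$. A sequence with product $n\le e^{4y}$ receives the weight
$n^{-\rho_y}-e^{-4y\rho_y}$. This is at most $n^{-\rho_y}$, and it is
at least $\frac12n^{-\rho_y}$ if $n\le e^{3y}$ and $y$ is large. Since
$n^{-\rho_y}$ is the probability that the walk begins with that
sequence,
\[
    \EE\,\#\{m:\tilde S_m\le3y,\text{ one of the first $m$ steps is
    long}\}\le4\eta\,\EE\tau_{4y}\le20\eta y/\lambda.
\]
Let $\mathcal{E}$ be the event that one of the first $\tau_y$ steps is
long. As $\tilde S_{\tau_y}\le2y$, the strong Markov property shows
that the left side is at least
$\PP(\mathcal{E})\EE\tau_y\ge\PP(\mathcal{E})y/\lambda$. Thus
$\PP(\mathcal{E})\le20\eta$. At most two of the first $\tau_y$ steps
are long, so Wald's identity yields
\[
    qy/\lambda\le q\,\EE\tau_y\le2\PP(\mathcal{E})\le40\eta.
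\]
On the other hand,
\[
    1=\sum_{p\in\sP_{y/2}}p^{-\rho_y}p^{\rho_y-\rho_{y/2}}
    \ge1-q+(\rho_y-\rho_{y/2})(\lambda-qy).
\]
So $\rho_y-\rho_{y/2}\le q/(\lambda-qy)=o(1/y)$, which is
\eqref{roots}.

Summing \eqref{roots} over $2y,4y,8y,\dots$ gives $\rho-\rho_y=o(1/y)$.
Therefore
\[
    0\le1-M_0(y)=\sum_{p\in\sP_y}p^{-\rho}\bigl(p^{\rho-\rho_y}-1\bigr)
    =o\bigl(M_1(y)/y\bigr).
\]
Since $M_1(y)\le y$, this shows first that $\cP(\rho)=1$, and then that
$y\tail(y)=o(M_1(y))$. Finally,
$0\le M_1(2y)-M_1(y)\le2y\tail(y)=o(M_1(y))$, so the monotone function
$M_1(y)$ is slowly varying.

\paragraph{The renewal representation.}
From now on we assume (iii). Put
\[
    g(x):=e^{-\rho x}\mathbf{1}_{\{x\ge0\}},\qquad
    u(x):=e^{-\rho x}B(x).
\]
The walk $(S_m)$ begins with a given sequence of product $n$ with
probability $n^{-\rho}$. Hence
\begin{equation}\label{rep1}
    u(t)=\sum_{m\ge0}\EE g(t-S_m),\qquad
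    \PP_t(Y=m)=\frac{\EE g(t-S_m)}{u(t)},
\end{equation}
and, for any set $\mathcal{E}\subseteq\mathbb{R}^m$,
\begin{equation}\label{rep2}
    \PP_t\bigl(Y\ge m,\ (x_1,\dots,x_m)\in\mathcal{E}\bigr)
    =\frac{\EE[u(t-S_m);(\xi_1,\dots,\xi_m)\in\mathcal{E}]}{u(t)}.
\end{equation}

Let $\ell(x):=\EE\min\{\xi,x\}=\int_0^x\tail(z)\dd z$. Under (iii),
$\ell(x)\sim M_1(x)$ and $1-\EE e^{-s\xi}\sim s\ell(1/s)$ as
$s\downarrow0$; see \cite[\S8.1, \S8.8]{BGT}. Taking Laplace
transforms gives
\begin{equation}\label{wlln}
    S_m/z\to a\text{ in probability}\quad
    \text{if }z\to\infty\text{ and }m\ell(z)/z\to a\in[0,\infty).
\end{equation}

\paragraph{Uchiyama's renewal theorem.}
We use the following result \cite{Uchiyama}. For finite mean it is the
classical theorem of Blackwell and of Erd\H os, Feller and Pollard.
\begin{quote}
{\sl Let $\xi\ge0$, let $U:=\sum_{m\ge0}\PP(S_m\in\cdot\,)$, and
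suppose that $\ell$ is slowly varying. If $\xi$ is non-arithmetic, then
$U[x,x+h)\sim h/\ell(x)$ as $x\to\infty$, for each $h>0$. If $\xi$ is
arithmetic with span $h$, then $U\{x\}\sim h/\ell(x)$ as $x\to\infty$
in $h\mathbb{Z}$.}
\end{quote}
Our $\xi$ is arithmetic exactly when any two elements of $\sP$ are
multiplicatively dependent, that is, when $\sP$ is periodic. In that
case we restrict $t$ to $h\mathbb{Z}$ when comparing $\PP_t$ with
$\PP(S_m\le t)$. This loses nothing, since both change only at points
of $h\mathbb{Z}$.

In the integral $u(x)=\int g(x-z)\,U(\mathrm{d}z)$, the range $z\le x/2$
is exponentially small, and $\ell(z)\sim\ell(x)$ for $x/2\le z\le x$.
It follows that
\begin{equation}\label{uasym}
    u(x)\sim\frac{c_*}{\ell(x)},\qquad
    c_*:=\begin{cases}1/\rho&\text{if $\sP$ is aperiodic},\\
    h/(1-e^{-\rho h})&\text{if $\sP$ is periodic and }
    x\in h\mathbb{Z}.\end{cases}
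\end{equation}
If $M_1<\infty$, then in both cases $u\asymp1$ on all of $[0,\infty)$,
and the limit in \eqref{uasym} is $R:=c_*\mu$.

\paragraph{Concentration functions.}
Let $Q(X,x):=\sup_z\PP(z\le X\le z+x)$. The Kolmogorov--Rogozin
inequality \cite[Ch.~III]{Petrov} states that
\[
    Q(S_m,x)\le C\bigl(m(1-Q(\xi,x))\bigr)^{-1/2}.
\]
Let $\xi_*$ be the smallest value of $\xi$. If $x\ge2\xi_*$, an
interval of length $x/2$ either misses $\xi_*$ or lies in
$(-\infty,x]$, so that $1-Q(\xi,x/2)\ge c\tail(x)$. Using also that
$\xi$ is not constant, we obtain
\begin{equation}\label{conc}
    Q(S_m,x)\le\frac{C(1+x)}{\sqrt m}\quad(x\ge0),\qquad
    Q(S_m,x)\le\frac{C}{\sqrt{m\tail(x)}}\quad(x\ge2\xi_*).
\end{equation}

\paragraph{Proof of \eqref{transfer} and of (iii)$\Rightarrow$(i).}
Let $m_0:=\lceil t/(2\ell(t))\rceil$. By \eqref{wlln},
$\PP(S_{m_0}\le t)\to1$. Both probabilities in \eqref{transfer}
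decrease in $m$, so it is enough to consider $m\ge m_0$. All estimates
below are uniform in such $m$. With $X:=t-S_m$, \eqref{rep2} gives
\[
    \PP_t(Y\ge m)-\PP(S_m\le t)=\EE\bigl[u(X)/u(t)-1;\ X\ge0\bigr].
\]
Fix a small $\eps>0$. Choose $K\ge2\xi_*$ so that the relative error in
\eqref{uasym} is at most $\eps$ for $x\ge K$, and put
$\Lambda:=\ell(X)/\ell(t)\le1$ on $\{X\ge K\}$.

By \eqref{conc}, the event $\{0\le X<K\}$ contributes
$O(\ell(t)/\sqrt m)=o(1)$. The event $\{X\ge K,\ \Lambda>1-\eps\}$
contributes at most an absolute constant times $\eps$. On the remaining
event the integrand is $O(1/\Lambda)$. A dyadic decomposition shows
that this contributes $o(1)$, provided that
\begin{equation}\label{small}
    \PP(X\ge K,\ \Lambda\le\lambda)=o(1)\lambda^2
    \quad\text{uniformly for }0<\lambda\le1-\eps.
\end{equation}

To prove \eqref{small}, we may assume that $\ell(K)\le\lambda\ell(t)$.
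Let $x\ge K$ be the largest solution of $\ell(x)=\lambda\ell(t)$, and
let $x'\in(x,t)$ satisfy $\ell(x')=(1+\eps)\lambda\ell(t)$. Then
$\eps\lambda\ell(t)=\ell(x')-\ell(x)\le x'\tail(x)$, and hence
$m\tail(x)\ge\eps\lambda t/(2x')$. By \eqref{conc}, the probability in
\eqref{small} is at most
\[
    Q(S_m,x)\le C\bigl(x'/(\lambda t)\bigr)^{1/2}.
\]
Since $\ell(x')/\ell(t)\le1-\eps^2$, slow variation forces
$x'/t=o(1)$ uniformly. Potter's bound \cite[Theorem~1.5.6]{BGT} gives
$\ell(x')/\ell(t)\ge c(x'/t)^{1/10}$, so also $x'/t=O(\lambda^{10})$.
Together these yield $x'/t=o(1)\lambda^5$, and \eqref{small} follows.
As $\eps$ was arbitrary, \eqref{transfer} is proved.

Taking $m=\lfloor at/\ell(t)\rfloor$ with $a\ne1$ in \eqref{wlln} and
\eqref{transfer}, we see that $Y\ell(t)/t\to1$ in probability. This
completes the proof of Proposition~\ref{P:lln}.

\paragraph{Proof of Theorem~\ref{T:main}.}
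Recall that $\xi$ is in the domain of attraction of the normal law if
and only if $M_2(x)=\EE[\xi^2;\xi\le x]$ is slowly varying
\cite[\S XVII.5]{Feller}. In that case $M_1<\infty$ and
$(S_m-m/\mu)/c_m\stackrel{d}{\to}\mathscr{N}(0,1)$, where $c_m$ is
regularly varying of index $1/2$. One has $c_m^2=m\sigma^2/\mu^3$ if
$M_2<\infty$, and $c_m^2\sim mM_2(c_m)$ otherwise.

Suppose that the condition of the theorem holds. Put
$s:=\mu c_{\lfloor\mu t\rfloor}$ and $m:=\lceil\mu t+xs\rceil$ for
fixed $x$. Then $m\sim\mu t$ and $\PP(S_m\le t)\to\Phi(-x)$. Now
\eqref{transfer} gives \eqref{clt} with the stated constants.

Conversely, suppose that \eqref{clt} holds, and write $b(t),s(t)$ for
$b_N,s_N$. Since $Y$ is an integer, $s(t)\to\infty$. Since $Y\ge0$,
$b(t)/s(t)\to\infty$. So (i) holds. By Proposition~\ref{P:lln}, we have
(iii) and
\begin{equation}\label{inv}
    \sup_{m\ge0}\Bigl|\PP(S_m\le t)
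    -\Phi\Bigl(\frac{b(t)-m}{s(t)}\Bigr)\Bigr|\to0.
\end{equation}
Let $t_n$ be a median of $S_n$. Then $t_n\to\infty$, and
$\PP(S_n\le t_n)\to1/2$ by \eqref{conc}. Hence \eqref{inv} gives
$b(t_n)=n+o(s(t_n))$, and in particular $s(t_n)=o(n)$.

Choose $z_n\to\infty$ with $z_n/\ell(z_n)=s(t_n)$. Fix
$x\in\mathbb{R}$, and let $m:=\lfloor n+xs(t_n)\rfloor$. By
\eqref{wlln}, $(S_m-S_n)/z_n\to x$ in probability. By \eqref{inv},
$\PP(S_m\le t_n)\to\Phi(-x)$. Since this holds for every $x$ and $\Phi$
is continuous,
\[
    (S_n-t_n)/z_n\stackrel{d}{\to}\mathscr{N}(0,1).
\]
Thus $\xi$ is in the domain of attraction of the normal law, and
$M_2(x)$ is slowly varying.

\paragraph{Moments: proof of Proposition~\ref{P:mom}.}
In view of Theorem~\ref{T:main}, convergence of $\EE|Z_N|^k$ to the
normal moment is equivalent to uniform integrability of $|Z_N|^k$.
Since $u\asymp1$, \eqref{rep2} gives
$\PP_t(Y\ge m)\le C\PP(S_m\le t)$. Chernoff's bound with
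$\EE e^{-s\xi}\le\exp(-s/\mu+s^2M_2/2)$ then yields
\[
    \PP_t(Y\ge\mu t+y)\le C\exp\bigl(-cy^2/(t+y)\bigr)\qquad(y>0).
\]
So the upper tail is uniformly integrable to every order.

The points $S_j$ are at least $\log2$ apart, so \eqref{rep1} gives
\[
    \PP_t(Y<m)\le C\,\EE\min\{1,e^{-\rho(t-S_m)}\}.
\]
The Fuk--Nagaev inequality \cite{FN} implies that, for fixed $k\ge1$,
\[
    \PP(S_m-m/\mu>z)\le m\tail(z/k)+C(m/z^2)^k\qquad(z>0).
\]
Take $m=\lceil\mu t-y\rceil$ and $z=y/(4\mu)$, where
$\sqrt t\le y\le\mu t$ and $t$ is large. Then $t-m/\mu\ge2z$, and we get
\[
    \PP_t(Y<\mu t-y)\le Ct\tail(cy)+C(t/y^2)^k.
\]
For $a\ge1$, therefore,
\[
    t^{-k/2}\int_{a\sqrt t}^{\infty}y^{k-1}\PP_t(Y<\mu t-y)\dd y
    \le Ct^{1-k/2}\int_{a\sqrt t}^{\mu t}y^{k-1}\tail(cy)\dd y+Ca^{-k}.
\]
The first term on the right tends to $0$ if $k=2$, because
$M_2<\infty$. It also tends to $0$ if $k>2$ and
$\tail(x)=o(x^{-1-k/2})$. This proves uniform integrability in both
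cases.

For the converse, consider the disjoint events
\[
    \{Y>j,\ x_1+\dots+x_j\le t/20,\ 0.6t<x_{j+1}\le0.9t\},
    \qquad0\le j\le\mu t/40.
\]
By \eqref{rep2} and the law of large numbers, each has probability at
least $c\,\PP(0.6t<\xi\le0.9t)$. On each of them,
$t-x_1-\dots-x_{j+1}$ lies in $[0.05t,0.4t]$. By (M) and
Proposition~\ref{P:lln}, we then have $Y\le\mu t/2$ with conditional
probability $1-o(1)$. Hence
\[
    \PP_t(Y\le\mu t/2)\ge ct\,\PP(0.6t<\xi\le0.9t).
\]
If $|Z_N|^k$ is uniformly integrable, the left side is $o(t^{-k/2})$.
Summing over a geometric sequence of $t$ with ratio $3/2$ gives
$\tail(x)=o(x^{-1-k/2})$.

\paragraph{Reduction of the rate problem.}
For the rest of this section, assume that $M_3<\infty$. The
distribution function of $Z_N$ is constant on intervals of length
$1/(\sigma\sqrt t)$, so $\Delta_N\ge c/\sqrt t$. For upper bounds,
define
\[
    D_m(x):=\EE u(x-S_m)-R\,\PP(S_m\le x),
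\]
with $x\in h\mathbb{Z}$ in the periodic case. We claim that, for
$0<\nu\le1/2$,
\begin{equation}\label{red}
    \sup_x|D_m(x)|=O(m^{-\nu})\quad\Longrightarrow\quad
    \Delta_N=O(t^{-\nu}).
\end{equation}
Let $m_1:=\lceil\mu t/2\rceil$. By Chebyshev's inequality and
Proposition~\ref{P:mom}, both $\PP(S_{m_1}\le t)$ and
$\PP_t(Y\ge m_1)$ are $1-O(1/t)$. So \eqref{rep2} with $m=m_1$ gives
$u(t)=R+O(t^{-\nu})$. Using \eqref{rep2} again,
\[
    \PP_t(Y\ge m)=\PP(S_m\le t)+O(t^{-\nu})
\]
uniformly for $m\ge m_1$, and hence for all $m$ by monotonicity.
Englund's theorem \cite{Englund} states that
$\PP(S_m\le t)=\Phi((\mu t-m)/(\sigma\sqrt t))+O(t^{-1/2})$ uniformly
in $m$. This proves \eqref{red}.

\paragraph{Fourier transforms.}
Put $\phi(\omega):=\EE e^{-i\omega\xi}=\cP(\rho+i\omega)$. Since $\xi$
has two distinct atoms, $\int_{-W}^W|\phi|^m=O(m^{-1/2})$ for fixed
$W$. For $n>m$,
\[
    D_m(x)-D_n(x)=\sum_{m\le j<n}\EE g(x-S_j)-R\,\PP(S_m\le x<S_n),
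\]
and $D_n(x)=0$ once $n>x/\log2$.

In the periodic case, the Fourier transform of this difference on
$h\mathbb{Z}$ is
\[
    (\phi^m-\phi^n)\Bigl(\frac1{(1-e^{-(\rho+i\omega)h})(1-\phi)}
    -\frac{R}{1-e^{-i\omega h}}\Bigr).
\]
The second factor is bounded for $|\omega|\le\pi/h$, because
$1-\phi(\omega)=i\omega/\mu+O(\omega^2)$ and the two singularities at
$0$ cancel. Fourier inversion gives $D_m=O(m^{-1/2})$ uniformly, which
proves the periodic case of Theorem~\ref{T:rate}(a).

In the aperiodic case, the Fourier transform on $\mathbb{R}$ is
\[
    (\phi^m-\phi^n)\Bigl(\frac1{(\rho+i\omega)(1-\phi)}
    -\frac{R}{i\omega}\Bigr),
\]
and the second factor is bounded for $|\omega|\le1$. We use Ganelius's
inequality \cite[Ch.~II.7]{Tenenbaum}: if $f$ is bounded and
integrable, and $f(y)-f(x)\ge-K$ whenever $x\le y\le x+1/\Omega$, then
$\sup|f|\le C(K+\int_{-\Omega}^\Omega|\hat f|)$. The sum
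$\sum_{m\le j<n}\EE g(x-S_j)$ is at most $\sup u$, and it becomes
nondecreasing when multiplied by $e^{\rho x}$. By this and
\eqref{conc}, $f=D_m-D_n$ satisfies the hypothesis with
$K=C(\Omega^{-1}+m^{-1/2})$ for $\Omega\ge1$. Letting $n\to\infty$, we
obtain
\begin{equation}\label{smooth}
    \sup_x|D_m(x)|\le C\Bigl(\frac1\Omega+\frac1{\sqrt m}+I\Bigr),
    \qquad
    I:=\int_1^\Omega\frac{|\phi(\omega)|^m}{\omega|1-\phi(\omega)|}
    \dd\omega.
\end{equation}

\paragraph{The exponent $\beta$.}
Let $\sP$ be aperiodic. With $\|\cdot\|_2$ the $L^2$ norm, define
\begin{align*}
    \delta(\omega)&:=\|e^{-i\omega\xi}-1\|_2
    =(2-2\Re\phi(\omega))^{1/2},\\
    \psi(\omega)&:=\min_\theta\|e^{-i\omega\xi}-e^{i\theta}\|_2
    =(2-2|\phi(\omega)|)^{1/2}.
\end{align*}
Both functions are even and subadditive, and the minimum is attained at
$\theta=\arg\phi(\omega)$. For each $p\in\sP$,
\begin{equation}\label{coord}
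    \operatorname{dist}(\omega\log p,2\pi\mathbb{Z})
    \le Cp^{\rho/2}\delta(\omega).
\end{equation}

Choose multiplicatively independent $p,q\in\sP$. For large $\omega$,
\eqref{coord} provides integers $k,l\asymp\omega$ with
$|k\log q-l\log p|\le C\delta(\omega)$. By the Baker--Feldman theorem
\cite[Theorem~3.1]{Baker}, the left side is at least
$\max\{k,l\}^{-C}$. Hence $\beta<\infty$.

Suppose next that $\sP$ contains all primes, and fix $k\ge1$. The $k$th
difference of $\log n$ has modulus asymptotic to $(k-1)!\,n^{-k}$. For
large $\omega$ there is thus $n\asymp\omega^{1/k}$ for which $\omega$
times this modulus lies in $[1,2]$. Then $|(n+j)^{i\omega}-1|\ge c$ for
some $0\le j\le k$. As $n+j$ has $O(\log\omega)$ prime factors, one of
them satisfies $|p^{i\omega}-1|\ge c/\log\omega$. By \eqref{coord},
$\delta(\omega)^2\ge c\,\omega^{-\rho/k}(\log\omega)^{-2}$. Since $k$
is arbitrary, $\beta=0$.

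\paragraph{Proof of Theorem~\ref{T:rate}(a) and (b).}
It remains to estimate $I$. Choose $c_0\in(0,1]$ such that
$\psi(\omega)\ge c\omega$ on $[0,c_0]$. For $\gamma>\beta$ we have
\begin{equation}\label{dio}
    \delta(\omega)\ge c\,\omega^{-\gamma/2}\qquad(\omega\ge c_0).
\end{equation}
For (a), take $\beta<\gamma<2$ and $\Omega:=\sqrt m$. For (b), take
$\gamma>\max\{2,\beta\}$ and $\Omega:=m^{1/\gamma}/\log m$. Put
$\eta:=m^{-1/2}\log m$. In both cases $\eta=o(\Omega^{-\gamma/2})$.

Where $\psi>\eta$, we have $|\phi|^m\le e^{-(\log m)^2/2}$ and
$|1-\phi|\ge\eta^2/2$, so this range contributes $O(1/m)$ to $I$. The
triangle inequality gives $\delta\le\psi+2|1-\phi|$. By \eqref{dio}, it
follows that $|1-\phi|\ge\delta/4$ at the points of $[1,\Omega]$ where
$\psi\le\eta$, once $m$ is large.

Let $\omega_1:=\inf\{\omega\ge c_0:\psi(\omega)\le2\eta\}$, and for
$\Theta>0$ let
\[
    \mathcal{B}_\Theta:=\{\omega:\psi(\omega)\le\eta,\
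    \delta(\omega)\le\Theta\}.
\]
By subadditivity and \eqref{dio}, the distance between two points of
$\mathcal{B}_\Theta$ is either $O(\eta)$ or at least
$\Gamma:=\max\{\omega_1,c\,\Theta^{-2/\gamma}\}$. So
$\mathcal{B}_\Theta$ meets each interval of length $\Gamma/2$ in a set
of measure $O(\eta)$. Since $0\in\mathcal{B}_\Theta$, it does not meet
$[1,\Gamma)$. Hence
\[
    \int_{\mathcal{B}_\Theta\cap[1,\Omega]}\frac{\dd\omega}\omega
    =O\Bigl(\frac{\eta\log m}\Gamma\Bigr).
\]
Split the remaining part of $I$ according to
$\Theta/2<\delta\le\Theta$, with $O(\log m)$ dyadic values
$\Theta\ge c\,\Omega^{-\gamma/2}$. This gives
\begin{equation}\label{Ibound}
    I\le\frac Cm+C\eta(\log m)^2\max_\Theta
    \frac1{\Theta\max\{\omega_1,\Theta^{-2/\gamma}\}}.
\end{equation}

If $\gamma>2$, the maximum over $\Theta$ is $O(\Omega^{\gamma/2-1})$,
so $I=O((\log m)^2/\Omega)$. By \eqref{smooth},
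$D_m=O(m^{-1/\gamma}(\log m)^3)$. As $\gamma$ can be decreased
slightly, \eqref{red} gives (b).

If $\gamma<2$, the maximum is at most $\omega_1^{\gamma/2-1}$, and we
need a lower bound for $\omega_1$. Let $\theta:=\arg\phi(\omega_1)$.
Dirichlet's theorem gives an integer $1\le j\le\eta^{-1/2}$ with
$|e^{ij\theta}-1|\le C\eta^{1/2}$. Then
\[
    c\,(\omega_1\eta^{-1/2})^{-\gamma/2}\le\delta(j\omega_1)
    \le j\psi(\omega_1)+|e^{ij\theta}-1|\le C\eta^{1/2}.
\]
Thus $\omega_1\ge c\,\eta^{1/2-1/\gamma}$, which grows like a positive
power of $m$. Now \eqref{Ibound} gives $I=o(m^{-1/2})$, and (a) follows
from \eqref{smooth} and \eqref{red}.

\paragraph{Geometric progressions.}
Under the hypothesis of (c), $\xi$ takes its values in
$\xi_*+h\mathbb{Z}$ for a maximal $h>0$, and $\alpha:=\xi_*/h$ is
irrational. Write $\|x\|$ for the distance from $x$ to $\mathbb{Z}$,
and $\{x\}$ for its fractional part.

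At $\omega=2\pi k/h$ we have $\delta(\omega)\asymp\|k\alpha\|$.
Conversely, $h$ is an integer combination of finitely many of the
$\log p$. So \eqref{coord} gives $\|k\alpha\|=O(\delta(\omega))$ when
$k$ is the integer nearest to $\omega h/(2\pi)$. By Dirichlet's theorem,
it follows that
\begin{equation}\label{betalat}
    \beta=2\limsup_{k\to\infty}\frac{-\log\|k\alpha\|}{\log k}\ge2.
\end{equation}

Let $v:=\sigma^2/\mu^3$ be the variance of $\xi$. The lattice local
limit theorem \cite[Ch.~VII]{Petrov} states that, uniformly for
$z\in m\xi_*+h\mathbb{Z}$,
\[
    \PP(S_m=z)=\frac h{\sqrt{vm}}\,
    \varphi\Bigl(\frac{z-m/\mu}{\sqrt{vm}}\Bigr)+O(1/m).
\]
We insert this in \eqref{rep1} and sum over
$z=t-h(\{t/h-m\alpha\}+j)$, $j\ge0$. When
$z_m:=(m-\mu t)/(\sigma\sqrt t)$ is bounded, the result is
\begin{equation}\label{local}
    \frac{u(t)}R\,\PP_t(Y=m)
    =\frac{\varphi(z_m)}{\sigma\sqrt t}\,\Psi(t/h-m\alpha)+O(1/t),
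    \qquad
    \Psi(x):=\frac{\rho h\,e^{-\rho h\{x\}}}{1-e^{-\rho h}}.
\end{equation}
The Fourier coefficients of $\Psi$ are
$\hat\Psi(k)=\rho h/(\rho h+2\pi ik)$.

\paragraph{Proof of Theorem~\ref{T:rate}(c).}
Suppose that, for some $b_N$ and $s_N$, the Kolmogorov distance in
\eqref{clt} is $O(t^{-1/2})$. By convergence of types,
$s_N\sim\sigma\sqrt t$ and $b_N=\mu t+o(\sqrt t)$. Fix an integer
$n\ge1$ and a real $x$. Let $m\to\infty$, with $t=m/\mu+O(1)$ chosen so
that $t/h-m\alpha\equiv x\pmod1$. Compare the normal approximation to
$\PP_t(m\le Y<m+n)$ with \eqref{local}. Since $u(t)\to R$, we get
\[
    \Bigl|\sum_{0\le j<n}\bigl(\Psi(x-j\alpha)-1\bigr)\Bigr|\le C,
\]
with $C$ independent of $n$ and $x$. By Parseval's identity,
\[
    \sum_{k\ne0}|\hat\Psi(k)|^2\,
    \frac{\sin^2(\pi kn\alpha)}{\sin^2(\pi k\alpha)}\le C^2.
\]
Averaging over $n$ and applying Fatou's lemma, we find that
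$\sum_{k\ge1}(k\|k\alpha\|)^{-2}$ converges. This is impossible, since
$k\|k\alpha\|<1$ infinitely often. Thus the Berry--Esseen bound fails
for every normalization.

It remains to show that the exponent in (b) is attained. For $\beta=2$
this follows from $\Delta_N\ge c/\sqrt t$. Otherwise fix
$2<\gamma<\beta$. By \eqref{betalat}, there are arbitrarily large $k$
with $\|k\alpha\|\le k^{-\gamma/2}$. Define $t_0$ by
$2\pi\|k\alpha\|\sigma\sqrt{t_0}=1$, so that $t_0\ge ck^\gamma$. Let
$\Delta^*$ be the supremum of $\Delta_N$ over $t\in[t_0,t_0+h]$, and
let $z_m$ now denote its value at $t_0$.

For $t$ in this interval, the probabilities of $0<z_Y\le1$ and of
$-1\le z_Y<0$ differ by $O(\Delta^*+t_0^{-1/2})$. So \eqref{local}
gives
\[
    \frac1{\sigma\sqrt{t_0}}\sum_{|z_m|\le1}\operatorname{sgn}(z_m)\,
    \varphi(z_m)\,\Psi(t/h-m\alpha)=O(\Delta^*+t_0^{-1/2}).
\]
Multiply by $e^{-2\pi ikt/h}$ and average over $t\in[t_0,t_0+h]$. This
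replaces $\Psi(t/h-m\alpha)$ by $\hat\Psi(k)e^{-2\pi ikm\alpha}$. By
the choice of $t_0$, the exponential equals $e^{\pm iz_m}$ up to a
factor of modulus one that does not depend on $m$. The left side thus
becomes a Riemann sum of modulus
\[
    |\hat\Psi(k)|\Bigl(2\int_0^1\varphi(z)\sin z\dd z+o(1)\Bigr)
    \ge\frac ck\ge c\,t_0^{-1/\gamma}.
\]
Hence $\Delta^*\ge c\,t_0^{-1/\gamma}$. Letting $\gamma\uparrow\beta$
completes the proof.

\section{Conclusions and additional remarks}

All the regimes in Theorem~\ref{T:main} and the two propositions occur
for actual sets of integers. Fix $\nu>0$ and let
\[
    \mathscr{Q}:=\{\lfloor n(\log n)^{1+\nu}\rfloor:n\ge n_0\},
\]
with $n_0$ so large that the reciprocals sum to less than $1$ and no
two elements are consecutive. This set has $\rho=\kappa=1$ and
$\cP(\rho)<1$, so even the law of large numbers fails for it.

Now run through the integers $n\ge2$ outside $\mathscr{Q}$ in
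increasing order, and adjoin $n$ whenever the sum of reciprocals stays
at most $1$. Some integer must be rejected. From then on, by induction,
the deficit after examining $n$ is less than $1/n$. The resulting set
$\sP$ therefore has $\rho=\kappa=1$, $\cP(1)=1$ and
$\tail(x)\sim x^{-\nu}/\nu$. For this set:
\begin{itemize}
\item the law of large numbers holds exactly when $\nu\ge1$;
\item $Y_N$ is asymptotically normal exactly when $\nu\ge2$, and for
$\nu=2$ the scaling is $s_N^2\sim\frac12\mu^3\log N\log\log N$;
\item for $\nu>2$, the absolute moment of order $k>2$ converges to the
normal moment exactly when $k<2(\nu-1)$.
\end{itemize}

Theorem~\ref{T:main} settles the question of normality, but
Theorem~\ref{T:rate} does not give the exact rate for every set. If
$\beta\ge2$ and $\sP$ lies in no geometric progression, we have proved
only the upper bound (b) and the trivial lower bound. Even where the
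exponent is exact, evaluating it is a Diophantine problem. For
$\sP=\{2,3\}$, formula \eqref{betalat} gives $\beta=2(\tau-1)$, where
$\tau$ is the irrationality exponent of $\log3/\log2$. Does the
Berry--Esseen bound hold for $\sP=\{2,3,5\}$?

\end{document}
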